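# A short proof of the index theorem for unitarizable 𝔰𝔩(m|n)-supermodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt and Walcher state that every counting index of unitarizable $\mathfrak{sl}(m|n)$-supermodules is a real linear combination of Witten indices. Their proof uses the Duflo–Serganova functor and gives coefficients that depend on the simple module. We prove their result in under a page, from positivity and the PBW theorem. By dividing characters, we then prove the stronger statement in which the coefficients do not depend on the module. The case $m=n=2$ must be excluded: there the statement is false, and we show how to repair it.

## 1. Introduction

Kinney, Maldacena, Minwalla and Raju [KMMR] showed that, for $\mathfrak{su}(2,2|n)$, two Witten indices contain every deformation-invariant count of short multiplets. They did this by listing the multiplets and their recombination rules. Schmidt and Walcher [SW, Theorem 5.2.7] state the general result for $\mathfrak{su}(p,q|n)$:

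> Any KMMR index is a real linear combination of Witten indices.

Their proof finds, for each simple module on which the index is nonzero, a Witten index that is also nonzero on it. It uses a unitary version of the Duflo–Serganova functor, together with a structure theorem for its values imported from a separate paper. Schmidt [S1, Theorem B] has since proved that these values are zero or simple. I know of no other proof for general $p,q,n$.

This paper contains three things.

- **A short proof of the theorem in the form established in [SW]** (Theorem 1, §3). It uses no Duflo–Serganova theory, Dirac operators or classification of unitary modules.
- **The theorem with coefficients independent of the module** (Theorem 2, §4). This does not follow from the argument in [SW]. The proof needs no list of multiplets or recombination rules.
- **Examples showing that the hypotheses are necessary** (§5).

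The division argument in §4 follows the idea behind Hoyt and Reif's description of the kernel of the Duflo–Serganova homomorphism for finite-dimensional modules [HR]. The new observation is that positivity forces the quotient to satisfy the unitarity bound.

Lemma 1 is the usual odd-reflection computation, as in [GV]. The unitarity assertions in Lemma 3 are known [GV, GPRZ, S2]; we reprove them by the classical Casimir method [EHW].

## 2. Definitions and statements

Let $\mathfrak g=\mathfrak{sl}(m|n)$, with $m=p+q\ge2$ and $n\ge1$. Split $\{1,\dots,m+n\}$ into consecutive blocks $A<F<B$ of sizes $p,n,q$, where $F$ is odd. The letters $a,f,b$ denote elements of these blocks. Put $\sigma_i=-1$ on $F$ and $\sigma_i=1$ elsewhere.

A module is *unitary* for $\mathfrak{su}(p,q|n)$ if it has an even positive definite Hermitian form with the following adjoints: $E_{ij}^\dagger=-E_{ji}$ when exactly one of $i,j$ lies in $A$, and $E_{ij}^\dagger=E_{ji}$ otherwise.

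Let $\mathfrak h$ be the space of real diagonal matrices in $\mathfrak g$. Write $e_i(X)=X_i$ and $(e_i,e_j)=\sigma_i\delta_{ij}$. The positive roots are the $e_i-e_j$ with $i<j$, and $\rho$ is the Weyl vector. Let $\mathfrak k$ be the block diagonal subalgebra, and let $\mathfrak u$ and $\mathfrak u^-$ be the strictly block upper and lower triangular subalgebras. The Weyl group of $\mathfrak k$ is $\mathcal W=S_p\times S_n\times S_q$. *Dominant* means real, and dominant integral for $\mathfrak k$.

### Supercharges

The odd positive roots form two $\mathcal W$-orbits: the *left* roots $e_a-e_f$ and the *right* roots $e_f-e_b$. If $p=0$ or $q=0$, omit everything that refers to the missing side.

For an odd positive root $\alpha=e_i-e_j$, put $Q_\alpha=E_{ji}$ and $\Xi_\alpha=[Q_\alpha,Q_\alpha^\dagger]$. Thus $\Xi_\alpha=-(E_{aa}+E_{ff})$ for a left root and $\Xi_\alpha=E_{ff}+E_{bb}$ for a right root. In a unitary module,
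$$\langle v,\Xi_\alpha v\rangle=\|Q_\alpha v\|^2+\|Q_\alpha^\dagger v\|^2 .\tag{1}$$

Fix $\beta=e_1-e_{p+1}$ and $\gamma=e_{p+n}-e_{m+n}$, and put
$$x(\nu)=\nu(\Xi_\beta)-(p-1)=-(\nu+\rho,\beta),\qquad y(\nu)=\nu(\Xi_\gamma)-(q-1)=-(\nu+\rho,\gamma).$$
For dominant $\nu$, the numbers $(\nu+\rho,e_i)$ decrease along $A$ and $B$ and increase along $F$, in steps of at least $1$. Hence
$$(\nu+\rho,e_f-e_a)\ge x(\nu)+(a-1),\qquad(\nu+\rho,e_b-e_f)\ge y(\nu)+(m+n-b).\tag{2}$$

### Modules

A *simple module* means a simple unitary highest weight module. Its highest weight $\nu$ is dominant. The module is *long* (typical) if $(\nu+\rho,\alpha)\ne0$ for every odd root $\alpha$, and *short* otherwise. By (2), it is long if $x(\nu),y(\nu)>0$.

We use three standard facts about simple highest weight modules (see [Mu]):

- They remain highest weight modules when the odd part of the Borel subalgebra is changed.
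- Typicality does not depend on the Borel subalgebra used.
- They are the restrictions of the simple highest weight modules of $\mathfrak{gl}(m|n)$.

As in [SW], let $\mathcal U$ be the class of countable direct sums of simple modules in which only finitely many summands are short. Parity reversal is denoted by $\Pi$.

### Witten indices

For an odd root $\alpha=e_i-e_j$, let $\mathfrak t_\alpha=\{X\in\mathfrak h:X_i=X_j=0\}$. This is the real Cartan subalgebra of a copy of $\mathfrak{sl}(m-1|n-1)$, and $\ker\alpha=\mathfrak t_\alpha\oplus\mathbb R\,\Xi_\alpha$.

A root sharing exactly one index with $\alpha$ is nonzero on $\Xi_\alpha$. A root sharing no index with $\alpha$ is nonzero on $\mathfrak t_\alpha$, unless $m=n=2$. Therefore:

$(*)$ If $(m,n)\neq(2,2)$, no root other than $\pm\alpha$ vanishes on $\ker\alpha$.

Let $\Omega\subset\mathfrak h$ be the nonempty open cone where $X_a>X_b$ for all $a,b$. Define $\Omega_\alpha\subset\mathfrak t_\alpha$ by the same inequalities for $a,b\notin\{i,j\}$. The *Witten index* is
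$$W_M(\alpha,X)=\operatorname{str}_{\ker\Xi_\alpha}e^X,\qquad X\in\Omega_\alpha .$$

By PBW, a simple module is finitely generated over the polynomial ring $\mathbb C[E_{ba}]$. Each $E_{ba}$ raises $\Xi_\alpha$ by $1$ if it shares an index with $\alpha$, and commutes with $\Xi_\alpha$ otherwise. So $\ker\Xi_\alpha$ is finitely generated over the latter variables. These lower the eigenvalue of $X$, so the series converges absolutely.

The odd operator $Q_\alpha+Q_\alpha^\dagger$ commutes with $X$ and squares to $\Xi_\alpha$. Thus, for $M$ of finite length and $s$ so large that $X-s\Xi_\alpha\in\Omega$,
$$W_M(\alpha,X)=\operatorname{str}_M e^{X-s\Xi_\alpha}.\tag{3}$$

The index is real analytic in $X$. The points $X$ in the theorems below can therefore be chosen in any nonempty open subset of $\Omega_\alpha$, such as the chamber used in [SW].

### KMMR indices

A *KMMR index* is an additive map $I:\mathcal U\to\mathbb Z$ that is continuous in families [SW, Definition 5.1.1]. The topology in [SW] is modelled on convergence of weights, and is required to make fragmentation at the unitarity bound continuous.

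Theorem 1 does not use continuity. For Theorem 2 we require it only along the following families. A *shift family* $M_t$, $0\le t\le T$, consists of finite length modules in $\mathcal U$ on one inner product space, with a fixed orthonormal basis of homogeneous weight vectors. All matrix entries are continuous in $t$, and all weights move by $t\zeta$ for a fixed $\zeta$. By (3),
$$W_{M_t}(\alpha,X)=e^{t\zeta(X-s\Xi_\alpha)}\,W_{M_0}(\alpha,X).\tag{4}$$
Witten indices also vanish on long modules, by Lemma 2 below. So they are real-valued KMMR indices. The two theorems give the converse.

**Theorem 1.** *Let $(m,n)\ne(2,2)$. For each short simple module $L$ there are $\alpha_L\in\{\beta,\gamma\}$ and $X_L\in\Omega_{\alpha_L}$ with $W_L(\alpha_L,X_L)\neq0$. For every KMMR index $I$ there are real numbers $c_L$ such that*
$$I(M)=\sum_L c_L\,W_L(\alpha_L,X_L)\qquad(M\in\mathcal U),$$
*where $L$ runs over the short summands of $M$, with multiplicity.*

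**Theorem 2.** *Let $(m,n)\ne(2,2)$ and let $I$ be a KMMR index. The following are equivalent.*

1. *$I(\Pi M)=-I(M)$ for all $M\in\mathcal U$.*
2. *There is one real linear functional $\ell$ on pairs of functions such that $I(M)=\ell\big(W_M(\beta,\cdot),W_M(\gamma,\cdot)\big)$ for all $M\in\mathcal U$.*
3. *For each finite set $S$ of simple modules there are finitely many $c_j\in\mathbb R$, $\alpha_j\in\{\beta,\gamma\}$ and $X_j\in\Omega_{\alpha_j}$ such that $I(M)=\sum_jc_jW_M(\alpha_j,X_j)$ for all $M\in\mathcal U$ whose short summands lie in $S$.*

## 3. Proof of Theorem 1

Let $L$ be a simple module with highest weight $\nu$.

**Lemma 1.** *If $\ker\Xi_\gamma=0$ on $L$, then $y(\nu)>0$. If $\ker\Xi_\beta=0$ on $L$, then $x(\nu)>0$.*

*Proof.* Suppose $\ker\Xi_\gamma=0$. By (1) and $\mathcal W$-symmetry, $\Xi_\alpha>0$ for every right root $\alpha$. Let $f=p+n$, let $v_0$ be a highest weight vector, and put $v_j=E_{f+j,f}\,v_{j-1}$ for $1\le j<q$.

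The operator $E_{f,f+j}$ kills $v_{j-1}$. Indeed, its bracket with a factor $E_{f+i,f}$, $i<j$, is $E_{f+i,f+j}$, which commutes with all the factors and kills $v_0$. So (1) shows inductively that $v_j\ne0$. Each step lowers $\Xi_\gamma$ by $1$. Hence $y(\nu)$ is the eigenvalue of $\Xi_\gamma$ on $v_{q-1}$, and is positive.

For $\beta$, take $f=p+1$ and apply $E_{f,p},\dots,E_{f,2}$ in turn. ∎

**Lemma 2.** *If $\ker\Xi_\alpha\ne0$ on $L$, then $L$ is short. If also $(m,n)\ne(2,2)$, then $W_L(\alpha,\cdot)\not\equiv0$.*

*Proof.* Choose a real diagonal matrix $X$ that vanishes at the two indices of $\alpha$, and whose other entries are distinct and satisfy $X_a>X_b$. If $(m,n)\ne(2,2)$, take a generic point of $\Omega_\alpha$. Otherwise let $X$ act through $\mathfrak{gl}(2|2)$. Let $T$ be the eigenspace for the largest eigenvalue of $X$ on $\ker\Xi_\alpha$.

Order the weights $\mu$ lexicographically by $(-\mu(\Xi_\alpha),\mu(X))$. Every root vector other than $Q_\alpha$ and $Q_\alpha^\dagger$ strictly raises or strictly lowers this order. The raising ones kill $T$ by maximality, and $Q_\alpha,Q_\alpha^\dagger$ kill $T$ by (1). A nonzero homogeneous weight vector $v\in T$ generates $L$, so PBW gives $T=\mathbb Cv$.

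Let $\lambda$ be the weight of $v$. It is the highest weight for a Borel subalgebra in which $\alpha$ is simple, and $(\lambda,\alpha)=\pm\lambda(\Xi_\alpha)=0$. So $L$ is short. If $X\in\Omega_\alpha$, then $e^{-s\lambda(X)}W_L(\alpha,sX)\to\pm1$ as $s\to\infty$. ∎

*Proof of Theorem 1.* If $L$ is short, then $x(\nu)\le0$ or $y(\nu)\le0$. By Lemma 1, $\Xi_\beta$ or $\Xi_\gamma$ has a nonzero kernel. Lemma 2 then supplies $\alpha_L$ and $X_L$.

If all summands of $M$ are long, then $M^{\oplus\infty}\in\mathcal U$ and $M\oplus M^{\oplus\infty}\cong M^{\oplus\infty}$. Hence $I(M)=0$, as observed in [SW]. Now take $c_L=I(L)/W_L(\alpha_L,X_L)$ and use additivity. ∎

## 4. Proof of Theorem 2

For dominant $\nu$, let $V(\nu)$ be the simple even $\mathfrak k$-module with highest weight $\nu$, and let $\chi_\nu$ be its character. Put
$$M(\nu)=U(\mathfrak g)\otimes_{U(\mathfrak k+\mathfrak u)}V(\nu),\qquad D_0=\prod_{a,b}(1-e^{e_b-e_a}),\qquad D_1=\prod_{\alpha>0\text{ odd}}(1-e^{-\alpha}).$$
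The supercharacter of $M(\nu)$ is $\chi_\nu D_1/D_0$.

Suppose that $p=1$ and $\nu_1+\nu_f=0$ for all $f$. Then we may also let the left $Q_\alpha$ act by zero on $V(\nu)$, and induce from the resulting larger parabolic subalgebra. Call this module $M'(\nu)$. Define $M'(\nu)$ in the mirror-image way when $q=1$ and $\nu_f+\nu_{m+n}=0$ for all $f$.

**Lemma 3.** *Let $\nu$ be dominant, and write $x=x(\nu)$, $y=y(\nu)$.*

(a) *If $x,y>0$, then $M(\nu)$ is unitary, simple and long.*

(b) *If $x,y\ge0$, put $\zeta=\sum_be_b-\sum_ae_a$. There is a shift family with $M_t=M(\nu+t\zeta)$ for $t>0$. Its endpoint $\overline M(\nu):=M_0$ has supercharacter $\chi_\nu D_1/D_0$.*

(c) *If $p=1$, $\nu_1+\nu_f=0$ for all $f$, and $y>0$, then the modules $M'(\nu+t\sum_be_b)$, $t\ge0$, are unitary and simple and form a shift family. The mirror-image statement also holds.*

*Proof.* Lift $\nu$ to a real weight of $\mathfrak{gl}(m|n)$. The Casimir element $C=\sum\sigma_jE_{ij}E_{ji}$ acts by $c(\nu)$, where $c(\mu)=(\mu+2\rho,\mu)$.

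Every $\mathfrak k$-highest weight in $M(\nu)$ has the form $\nu+\eta$, where $\eta$ is the weight of a PBW monomial in $\mathfrak u^-$. Suppose the monomial has $d$ even factors, and has $l_f$ left and $r_f$ right odd factors involving the index $f$. Put $l=\sum l_f$ and $r=\sum r_f$. The odd factors are distinct, so (2) gives
$$2(\nu+\rho,\eta)\ge 2lx+2ry+2d(x+y)+\sum_f\big(l_f(l_f-1)+r_f(r_f-1)\big).$$
Since $\eta_i^2\ge|\eta_i|$, we also have
$$(\eta,\eta)=\sum_{i\notin F}\eta_i^2-\sum_f(l_f-r_f)^2\ge l+r+2d-\sum_f(l_f^2+r_f^2).$$
Adding the two inequalities gives
$$c(\nu+\eta)-c(\nu)\ge2lx+2ry+2d(x+y+1).\tag{5}$$

(a) Grade $M(\nu)$ by the level $l+r+2d$. We show by induction on the level that the contravariant form is positive definite. This holds on $V(\nu)$. At higher levels it suffices to test a $\mathfrak k$-highest vector $w$, of weight $\mu$ say.

Moving raising operators to the right gives $Cw=c(\mu)w-2\sum E^\dagger Ew$, where $E$ runs over the matrix units in $\mathfrak u$. By (5), $c(\mu)>c(\nu)$. So the vectors $Ew$ are not all zero, and by induction
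$$(c(\mu)-c(\nu))\langle w,w\rangle=2\sum\langle Ew,Ew\rangle>0 .$$
Thus $M(\nu)$ is unitary, and hence simple. It is long by (2).

(b) The shift by $t\zeta$ adds $t$ to both $x$ and $y$, so (a) applies for $t>0$. All these modules live on $U(\mathfrak u^-)\otimes V(\nu)$, with action and form polynomial in $t$. Apply Gram–Schmidt in each weight space. Every matrix entry becomes a rational function of $t$ times the square root of a positive rational function.

By (1), the odd root vectors stay bounded on each weight space as $t\to0$. They generate $\mathfrak g$, so every matrix entry is bounded. A bounded function of the above form has a limit at $0$.

The limit $M_0$ is unitary, has the same even and odd weights as $M(\nu)$, and has Casimir eigenvalue $c(\nu)$. It is therefore an orthogonal sum of simple highest weight modules. By (5), their highest weights have $d=0$, so there are only finitely many summands.

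(c) Here $x=0$ and only monomials with $l=0$ occur. The right side of (5) is again positive for $\eta\ne0$, so the proof of (a) applies. Gram–Schmidt gives the family. ∎

*Proof of Theorem 2.* Witten indices change sign under $\Pi$, so conditions 2 and 3 each imply condition 1.

Assume condition 1. Let $K$ be the real vector space spanned by the classes of simple modules, modulo $[\Pi L]=-[L]$. Then $I$, $W$ and the supercharacter $\operatorname{sch}$ extend linearly to $K$. Both $I$ and $W$ ignore long summands. By linear algebra, conditions 2 and 3 follow from this claim:

> If $U\in K$ and $W_U(\beta,\cdot)=W_U(\gamma,\cdot)=0$, then $I(U)=0$.

**Step 1: choose a group of weights.** We want a $\mathcal W$-stable group $P$ of real $\mathfrak k$-integral weights that contains the roots and the weights of $U$, and satisfies
$$P\cap\mathbb R\alpha=\mathbb Z\alpha\quad\text{for every odd root }\alpha.\tag{6}$$
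The group of all real $\mathfrak k$-integral weights satisfies (6) whenever $\alpha$ has an index in a block of size at least $2$. This leaves only the cases $p=n=1$ and $q=n=1$.

Suppose $p=n=1$, and discard the long constituents of $U$. Let $L$ be a remaining constituent whose highest weight $\nu$ has $y(\nu)\notin\mathbb Z$. Then $\ker\Xi_\gamma=0$, so $y(\nu)>0$ by Lemma 1. Since $L$ is short and $x(\nu)=\nu(\Xi_\beta)\ge0$, we have $x(\nu)=0$. Thus $L=M'(\nu)$ up to parity.

Here $\sum_be_b=-\beta$ on $\mathfrak h$. Use Lemma 3(c) to replace $\nu$ by $\nu-t\beta$, where $y(\nu)+t\in\mathbb Z$. This does not change $I$, which is continuous and integer valued. By (4), the $\beta$-index is unchanged and the $\gamma$-index remains zero.

We may therefore add the condition $\mu(\Xi_\gamma)\in\mathbb Z$ to the definition of $P$. Since $\beta(\Xi_\gamma)=-1$, this gives (6) for $\beta$. If $q=n=1$, make the mirror-image adjustment. If $p=q=n=1$, make both.

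**Step 2: divide.** Simple modules are finitely generated weight-graded modules over $\mathbb C[E_{ba}]$. By Hilbert's syzygy theorem,
$$N_U:=D_0\operatorname{sch}U$$
is a finite sum. It is a $\mathcal W$-invariant element of the group algebra $\mathbb R[P]$.

Let $\alpha$ be an odd positive root. By (3) and $\mathcal W$-symmetry, $N_U$ vanishes on a nonempty open subset of $\ker\alpha$. Distinct exponentials are linearly independent, so by (6) the image of $N_U$ in
$$\mathbb R[P/\mathbb Z\alpha]=\mathbb R[P]/(1-e^{-\alpha})$$
is zero. This ring is a domain by (6), and the other factors of $D_1$ are nonzero in it by $(*)$. We can therefore divide by the factors one at a time, and obtain
$$N_U=D_1G,\qquad G\in\mathbb R[P]^{\mathcal W}.$$

**Step 3: the quotient satisfies the unitarity bound.** For $h\in\mathbb R[P]$, let $v_\alpha(h)$ be the minimum of $\mu(\Xi_\alpha)$ over the support of $h$. Since $\mathbb R[P]$ is a domain, $v_\alpha$ is additive on products.

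By (1), all weights of $U$ are nonnegative on $\Xi_\alpha$. So are all $e_b-e_a$. Hence $v_\alpha(N_U)\ge0$.

Take $\alpha=e_a-e_f$. The only factors of $D_1$ with $v_\alpha\ne0$ are those belonging to the $p-1$ roots $e_{a'}-e_f$ with $a'\ne a$. Each of these has $v_\alpha=-1$. Therefore $v_\alpha(G)\ge p-1$. In the same way, $v_\alpha(G)\ge q-1$ for every right root $\alpha$.

These inequalities place the support of $G$ in a convex $\mathcal W$-stable set. If this set contains $\nu$, it contains all weights of $V(\nu)$. Subtracting highest terms repeatedly, we obtain a finite sum
$$G=\sum_\nu g_\nu\chi_\nu,\qquad\nu\text{ dominant},\quad x(\nu),y(\nu)\ge0 .$$
By Lemma 3(b), $\operatorname{sch}U=\sum g_\nu\operatorname{sch}\overline M(\nu)$.

**Step 4: conclude.** The map $\operatorname{sch}$ is injective on $K$. To see this, choose $Y\in\Omega$ with distinct entries. By PBW, the top $Y$-eigenspace of a simple module is a highest weight line for the Borel subalgebra defined by $Y$. Its weight determines the module up to parity. The supercharacters are thus triangular, and hence linearly independent.

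It follows that $U=\sum g_\nu[\overline M(\nu)]$. Each $\overline M(\nu)$ is the endpoint of a shift family whose other members are long. So $I(\overline M(\nu))=0$, and $I(U)=0$. ∎

## 5. The hypotheses are necessary

Each index below is constant along shift families. In particular, it vanishes on long modules and on their limits at the unitarity bound, which is the criterion for a KMMR index in [SW, Lemma 5.1.2].

### Both theorems fail for $m=n=2$

Write $F=\{f,f'\}$ and $H=E_{ff}-E_{f'f'}$. For $M$ of finite length, put
$$I(M)=\frac{d^2}{ds^2}\Big|_{s=0}N_M(sH)\in\mathbb Z .$$
By Lemmas 1–3, every long module is some $M(\nu)$, up to parity. Since $D_1(sH)=(1-e^s)^2(1-e^{-s})^2$, the map $I$ vanishes on long modules, and so extends to $\mathcal U$. It changes sign under $\Pi$. It is constant along shift families, because $H$ has integer eigenvalues and hence $\zeta(H)=0$.

Take $L=\mathbb C^{2|2}$ if $p=0$, its dual if $q=0$, and $L=M'(e_4)$ if $p=q=1$. In each case $N_L(sH)=2-e^s-e^{-s}$, so $I(L)=-2$.

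However, the Witten index of $L$ in the sense of [SW] vanishes for every nonzero odd $Q$ with $Q^2=0$. The identity matrix $Z\in\mathfrak{sl}(2|2)$ acts on $L$ by $\pm1$, and there are two cases.

- If $Q$ has rank $2$, then $Z=[Q,Q']$ for some odd $Q'$. So $L$ has no $Q$-cohomology.
- If $Q$ has rank $1$, the index is a supercharacter of $\mathfrak{sl}(1|1)$. Its Cartan subalgebra is spanned by the class of $Z$. This is an anticommutator of odd elements acting by a nonzero scalar, so the supercharacter is zero.

**Repair.** Theorem 2 holds for $m=n=2$ if the functions $\operatorname{str}_M(He^Y)$, for $Y\in\Omega\cap\ker\alpha$, are adjoined to the Witten indices. Such insertions are familiar in physics [MMS].

Indeed, the four odd positive roots now agree in pairs up to sign. So $D_1$ is a unit times a product of two squares $(1-e^{-\alpha})^2$, with non-proportional roots $\alpha$. In particular, the new functions vanish on long modules. Since $\alpha(H)=\pm1$, the vanishing of both the old and the new functions on $U$ makes $N_U$ divisible by each square. This gives Step 2, and the other steps are unchanged.

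### The parity condition in Theorem 2 is not automatic

Take $p=0$ and $m=n=3$. The identity matrix $Z$ is a sum of three operators $\Xi_\alpha$. By Lemmas 1 and 2, it acts by an integer on each short module and by a number greater than $6$ on each long module. Hence $I(M)=\dim\ker Z$ is a KMMR index. It takes the value $1$ on the trivial module of either parity.

### One finite sum cannot serve for all modules

Take $p=0$, $m=3$, $n=1$ and $H=E_{22}-E_{33}$. Write $W_M(\gamma,sH)=\sum_jw_j(M)e^{js}$. By (4), the integers $w_j$ are constant along shift families. So $I=\sum_j|j|!\,w_j$ is a KMMR index that changes sign under $\Pi$.

On $(\mathbb C^{3|1})^{\otimes k}$, the kernel of $\Xi_\gamma$ is the even space $(\mathbb C^2)^{\otimes k}$, so $I\ge k!$. Any fixed finite combination of Witten indices grows at most exponentially in $k$. Thus the finite set $S$ in condition 3 of Theorem 2 cannot be dropped. The same modules show that the $w_j$ with $j\ge0$ are linearly independent, so the finite generation asserted in [SW, Lemma 5.1.3] does not hold.
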